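\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\So}{\mathbb S_0}

\title[Compressible Bingham equations]{Strong solvability of the two-dimensional compressible\\ Bingham equations with the von Mises yield criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study barotropic compressible flows on the two-dimensional torus whose viscous stress is the sum of a Newtonian part and the subdifferential of a convex function of the deviatoric strain rate. This function need not be smooth or finite everywhere, so Bingham fluids, Casson fluids, and fluids with a maximal shear rate are included. We prove that a unique local-in-time strong solution exists for large data, with vacuum allowed and without a compatibility condition. For an unregularized yield stress, such a result was previously available only in one dimension. The proof combines a semi-implicit discretization in time with a stationary $W^{2,q}$-estimate, in which the exponent $q>2$ and the constant are independent of the convex function. We also show that slow flows with a sub-yield initial pressure exist globally and become rigid in finite time.
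\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega=(\mathbb R/\mathbb Z)^2$, and let $\So$ be the space of symmetric trace-free $2\times2$ matrices with the Euclidean product $X:Y$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $(\cdot,\cdot)$ for the product of $L^2(\Omega)$. The deviatoric strain rate of $v\in V:=H^1(\Omega)^2$ is
\[
E(v):=\tfrac12\big(\nabla v+(\nabla v)^\top\big)-\tfrac12(\dv v)I .
\]
Given viscosities $\mu$ and $\zeta$, we put
\[
Av:=-\dv\big(2\mu E(v)+\zeta(\dv v)I\big)=-\mu\Delta v-\zeta\nabla\dv v,\qquad a(u,v):=\mu(\nabla u,\nabla v)+\zeta(\dv u,\dv v).
\]
The non-Newtonian part of the stress is generated by a convex function $\psi:\So\to[0,+\infty]$. The main example is $\psi(X)=g|X|$, which describes a Bingham fluid with the von Mises criterion and yield stress $g>0$.

For a pressure law $P$, a force $f$, and initial data $(\rho_0,u_0)$, we look for a density $\rho\ge0$, a velocity $u$, and an $\So$-valued stress $\sigma$ such that
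\begin{gather}
\partial_t\rho+\dv(\rho u)=0, \label{mass}\\
\rho(\partial_tu+u\cdot\nabla u)+Au-\dv\sigma+\nabla P(\rho)=\rho f, \label{mom}\\
\sigma\in\partial\psi(E(u)) \label{law}
\end{gather}
in $\Omega\times(0,T)$. Elimination of $\sigma$ turns \eqref{mom}--\eqref{law} into a parabolic variational inequality for the functional $\varphi(v):=\int_\Omega\psi(E(v))\,dx$, as in the incompressible theory of \cite{DuLi}.

Compressible Bingham flows in one dimension were solved by Basov and Shelukhin \cite{BaSh} for positive densities, and locally in time with vacuum by Al Taki \cite[Theorem 2.2]{AlT}. In dimensions $d\ge2$, local strong solutions are known for smooth constitutive laws. Kalousek, M\'acha, and Ne\v casov\'a \cite{KMN} treat the shear stress $2\mu(|E(u)|^2)E(u)$ with $\mu\in C^3([0,\infty))$ and positive densities. Al Taki \cite[Theorem 2.1]{AlT} treats a yield term regularized by a parameter $\delta>0$. He points out that his estimates do not permit $\delta\to0$ when $d\ge2$, and leaves the strong solvability of the multi-dimensional Bingham system open.

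The obstruction is seen by differentiating \eqref{mass}, which gives
\begin{equation}\label{intro}
\frac{d}{dt}\|\nabla\rho\|_q\le C\|\nabla u\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla\dv u\|_q .
\end{equation}
To close this estimate one needs $u\in L^1(0,T;W^{2,q})$ with $q>d$. In \cite{AlT,KMN} this comes from the $L^q$-theory of a linearized operator. For a Bingham fluid, however, the coefficients of that operator are infinite in the rigid zones. The second-order estimates known to survive are those in $H^2$ (see \cite[Section 3]{AlT} and \cite{FuKa}), and they are insufficient even for $d=2$.

Weaker notions of solution have also been studied for $d\ge2$. Global weak solutions were constructed for rapidly growing viscosities in \cite{Mam} and for a model without inertia in \cite{PoSz}. Dissipative solutions for general convex potentials were obtained in \cite{AFN}; see \cite{BLS} for a recent account. For compressible fluids with a maximal shear rate, the results of \cite{BBS,LYZ} concern one-dimensional or semi-stationary flows. None of these works constructs strong solutions of the multi-dimensional problem.

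Our aim is to prove existence and uniqueness of a strong solution of \eqref{mass}--\eqref{law}
\begin{enumerate}[label=\arabic*), leftmargin=*]
\item with no smoothness or growth condition on $\psi$;
\item for large data, with a density that may vanish on open sets;
\item for every $u_0\in V$ with $\varphi(u_0)<\infty$, without a compatibility condition.
\end{enumerate}
As far as we know, this is the first such result for a compressible fluid with a true yield stress in more than one dimension.

\begin{rem}
Two restrictions should be kept in mind. We treat only $d=2$, and $\psi$ acts only on the deviatoric strain rate, as the nonlinear shear viscosity of \cite{KMN} does. In the regularized law of \cite{AlT}, the nonlinear term contains the full symmetric gradient. The limit of that variant, in which compression is also subject to a threshold, is not covered here, nor is the case $d=3$ (see Remark \ref{rem:scope}).
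\end{rem}

We follow the strategy introduced by Kashiwabara \cite{Kas} for variational inequalities of Navier--Stokes type. Time is discretized, and the non-monotone terms are lagged. Each step is tested with the previous one, and the result is combined with a regularity estimate for the \emph{nonlinear} stationary problem. The discrete estimates are then closed on a short interval independent of the step size. The merit of this strategy for us is that $\partial\psi$ is never linearized.

The theorems of \cite{Kas} do not apply to our system, since $\partial_tu$ carries an unknown, possibly vanishing coefficient, and \eqref{intro} requires more than $H^2$-regularity. The main new ingredient is Proposition \ref{prop:reg}. In two dimensions $E$ is the Cauchy--Riemann operator, so the stationary problem can be integrated once. It then becomes a pointwise monotone relation perturbed by an $L^2$-isometry, to which Bojarski's argument for the Beltrami equation \cite{Boj} (cf.\ \cite{Mey}) applies, whatever $\psi$ is. To achieve 3), we use a discrete form of the time-weighted estimates of \cite{Hof}. For Newtonian fluids, such weights were used in \cite{GLLZ,Hua,Li} to remove compatibility conditions like that of \cite{CCK}.

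Section \ref{s2} contains the hypotheses and the two main theorems, and Section \ref{s3} lists some fluids to which they apply. The stationary estimate is proved in Section \ref{s4}. In Section \ref{s5} we define the scheme and bound its solutions. Sections \ref{s6} and \ref{s7} complete the proofs of the local and the global theorem, respectively. A standard fact on the continuity equation is recalled in the appendix.

\section{Main results}\label{s2}
We make three hypotheses.

\textbf{(H1)} $\mu>0$ and $\mu+\zeta>0$.

In terms of the Lam\'e coefficient $\lambda=\zeta-\mu$, the second inequality is $2\mu+\lambda>0$. Every bulk viscosity $\zeta\ge0$ is admissible. Since $\|\dv v\|_2\le\|\nabla v\|_2$ on the torus, (H1) gives
\begin{equation}\label{coer}
a(v,v)\ge\alpha\|\nabla v\|_2^2\quad\text{with }\alpha:=\min\{\mu,\mu+\zeta\}>0,\qquad\text{and}\qquad \kappa:=2\mu+\zeta>|\zeta| .
\end{equation}

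\textbf{(H2)} $\psi:\So\to[0,+\infty]$ is convex and lower-semicontinuous, $\psi(0)=0$, and there are $r_\psi,C_\psi>0$ such that $\psi(X)\le C_\psi$ for $|X|\le r_\psi$.

Then $\varphi$ is convex, proper, and lower-semicontinuous on $V$. We set $D(\varphi):=\{v\in V\mid\varphi(v)<\infty\}$.

\textbf{(H3)} $P:[0,\infty)\to\mathbb R$ is Lipschitz continuous on bounded sets.

This includes $P(\rho)=\rho^\gamma$ with $\gamma\ge1$. Monotonicity of $P$ is not required.

Let $q>2$. A triple $(\rho,u,\sigma)$ is called a \emph{strong solution} on $(0,T)$ if
\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in L^\infty(0,T;W^{1,q})\cap W^{1,\infty}(0,T;L^2),\qquad \sigma\in L^2(0,T;H^1)\cap L^1(0,T;W^{1,q}),\\
u\in L^\infty(0,T;V)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{2,q}),\\
\sqrt\rho\,\partial_tu\in L^2(0,T;L^2),\qquad \sqrt t\,\partial_tu\in L^2(0,T;V),
\end{gathered}
\end{equation}
if \eqref{mass}--\eqref{law} hold almost everywhere, and if
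\begin{equation}\label{ic}
\rho(0)=\rho_0,\qquad \lim_{t\downarrow0}\|\sqrt{\rho_0}\,(u(t)-u_0)\|_2=0 .
\end{equation}
By \eqref{class}, $\rho$ is continuous on $\Omega\times[0,T]$ and $u\in C((0,T];V)$, so \eqref{ic} makes sense.

\begin{thm}\label{thm1}
Assume (H1)--(H3). There is $q_*\in(2,4]$, depending only on $\mu$ and $\zeta$, such that the following holds for each $q\in(2,q_*)$. Let
\[
0\le\rho_0\in W^{1,q}(\Omega),\quad \rho_0\not\equiv0,\qquad u_0\in D(\varphi),\qquad f\in H^1(0,T;L^q(\Omega)^2).
\]
Then \eqref{mass}--\eqref{law} has a strong solution on $(0,T_*)$ for some $T_*\in(0,T]$. On any interval of existence, $(\rho,u)$ is unique, and $\sigma$ is unique up to a function of $t$ alone. The time $T_*$ and the bounds for $\rho$ and $u$ in \eqref{class} depend on $u_0$ and $\psi$ only through a number $\Lambda$ such that
\begin{equation}\label{Lambda}
\|u_0\|_V^2+\varphi(u_0)\le\Lambda .
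\end{equation}
\end{thm}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, let $f=0$ and $\psi(X)\ge g|X|$ for some $g>0$. Suppose that there is $\sigma_*\in L^\infty(\Omega;\So)$ with
\begin{equation}\label{subyield}
\dv\sigma_*=\nabla P(\rho_0),\qquad\|\sigma_*\|_\infty<g .
\end{equation}
Then for every $\Lambda>0$ there are $\epsilon_0,C>0$ with the following property. If $u_0$ satisfies \eqref{Lambda} and
\[
\mathcal K_0:=\frac12\int_\Omega\rho_0|u_0-u_\infty|^2\,dx\le\epsilon_0,\qquad\text{where } u_\infty:=\frac{\int_\Omega\rho_0u_0\,dx}{\int_\Omega\rho_0\,dx},
\]
then the strong solution exists on $(0,T)$ for all $T>0$. Moreover, for some $t_0\le C\mathcal K_0^{1/3}$,
\[
u(x,t)=u_\infty,\qquad\rho(x,t)=\rho\big(x-(t-t_0)u_\infty,t_0\big)\qquad(t>t_0).
\]
\end{thm}

\begin{rem}
(i) Since $q$ may be decreased, Theorem \ref{thm1} applies whenever $\rho_0\in W^{1,r}$ and $f\in H^1(0,T;L^r)$ for some $r>2$.

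(ii) For $\psi(X)=g|X|$ and $f=0$, the pair $(\rho_0,0)$ is an equilibrium exactly when \eqref{subyield} holds with $\le$ in place of $<$. The density in Theorem \ref{thm2} need not be close to a constant, and it may vanish.
\end{rem}

\section{Examples}\label{s3}
\subsection{Bingham fluids}
Let $\psi(X)=g|X|$. Then $D(\varphi)=V$, and \eqref{law} reads
\[
\sigma=g\frac{E(u)}{|E(u)|}\quad\text{if }E(u)\ne0,\qquad|\sigma|\le g\quad\text{if }E(u)=0 .
\]
Both theorems apply. In particular, for a.e.\ $t$ the strain rate and the stress are H\"older continuous on $\Omega$, also across the boundaries of the rigid zones.

This example shows why aim 3) matters. A compatibility condition like those of \cite{AlT,CCK} requires $\dv\sigma\in L^2$ at $t=0$, and hence $\sigma\in H^1$ by Lemma \ref{lem:E}(i) below. By the same lemma there is a smooth $u_0$ with $E_{11}(u_0)=\sin2\pi x_1$ and $E_{12}(u_0)=\sin2\pi x_2$. For this datum $E(u_0)/|E(u_0)|\notin H^1$, so it would be excluded. The same happens whenever $E(u_0)$ has a non-degenerate zero.

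\subsection{Casson and Herschel--Bulkley type fluids}
Let $\psi(X)=g|X|+\frac kp|X|^p$ with $g,k\ge0$ and $1<p<\infty$. This is the Herschel--Bulkley law with an added Newtonian viscosity; for $p=3/2$ and $k=2\sqrt{2\mu g}$ it is Casson's law. Theorem \ref{thm1} applies to every $u_0\in V$ with $E(u_0)\in L^p$, and Theorem \ref{thm2} applies if $g>0$.

\subsection{Fluids with a maximal shear rate}
Let $\psi(X)=0$ for $|X|\le1$ and $\psi(X)=+\infty$ otherwise. Then \eqref{law} becomes
\[
\sigma=\ell\,E(u),\qquad|E(u)|\le1,\qquad\ell\ge0,\qquad\ell\,(1-|E(u)|)=0 .
\]
This is a counterpart of the thick fluids of \cite{BBS}, with a Newtonian viscosity and a constraint on the deviatoric part only. For $u_0\in V$ with $|E(u_0)|\le1$ we obtain a strong solution, and the multiplier $\ell=|\sigma|$ belongs to $L^2(0,T_*;H^1)$.

\section{Solvability and regularity of stationary problems}\label{s4}
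We begin with two properties of $E$ that are special to the plane. Let $L^2_0$ denote the space of fields in $L^2(\Omega;\So)$ with zero mean.

\begin{lem}\label{lem:E}
(i) We have $\dv E(v)=\frac12\Delta v$ for $v\in V$, and $X=E(2\Delta^{-1}\dv X)$ for $X\in L^2_0$. Thus $E:V\to L^2_0$ is onto, and every divergence-free field in $L^2(\Omega;\So)$ is constant.

(ii) There is a translation-invariant linear operator $\mathcal S:L^2(\Omega;\So)\to L^2_0$ such that
\begin{equation}\label{AS}
Av=-\dv\big(\kappa E(v)+\zeta\mathcal SE(v)\big)\qquad(v\in V)
\end{equation}
and $\|\mathcal SX\|_r\le C_S^{2-4/r}\|X\|_r$ for $2\le r\le4$, where $C_S\ge1$ is an absolute constant.
\end{lem}
\begin{proof}
For a frequency $0\neq k\in(2\pi\mathbb Z)^2$, the Fourier coefficient of $E(v)$ is
\[
\hat E=\tfrac i2\big(k\otimes\hat v+\hat v\otimes k-(k\cdot\hat v)I\big),\qquad\text{so that}\qquad i\hat Ek=-\tfrac12|k|^2\hat v .
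\]
Hence $\hat v\mapsto\hat E$ is injective. Since $\dim\So=2$, it maps $\mathbb C^2$ onto the complexification of $\So$, and its inverse is $X\mapsto-2iXk/|k|^2$. This proves (i).

The matrix $N_k:=\sqrt2\,(k\otimes k/|k|^2-I/2)$ is a unit vector of $\So$. Let $\mathcal S$ be the Fourier multiplier with symbol $X\mapsto2(X:N_k)N_k-X$ for $k\ne0$, and with symbol $0$ for $k=0$. From $\hat E:N_k=i(k\cdot\hat v)/\sqrt2$ and $N_kk=k/\sqrt2$ we get
\[
\dv\big(E(v)+\mathcal SE(v)\big)=\nabla\dv v,
\]
which gives \eqref{AS}. For $k\neq0$ the symbol is a reflection, so $\mathcal S$ has norm $1$ in $L^2$. Its entries are polynomials in the Riesz transforms, so $\mathcal S$ is bounded in $L^4$. The Riesz--Thorin theorem for Hilbert-valued functions gives the stated bound.
\end{proof}

By \eqref{coer} we can fix $q_*\in(2,4]$ such that
\begin{equation}\label{qstar}
|\zeta|\,C_S^{2-4/r}<\kappa\qquad(2\le r<q_*).
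\end{equation}
The next result takes the place of the regularity hypothesis (H5) of \cite{Kas}.

\begin{prop}\label{prop:reg}
Let $2\le q<q_*$ and $h\in L^q(\Omega)^2$. Suppose that $u\in D(\varphi)$ satisfies
\begin{equation}\label{statVI}
a(u,v-u)+\varphi(v)-\varphi(u)\ge(h,v-u)\qquad\forall v\in V .
\end{equation}
Then $u\in W^{2,q}$, and there is $\sigma\in W^{1,q}(\Omega;\So)$ such that $\sigma\in\partial\psi(E(u))$ and $Au-\dv\sigma=h$ a.e. Moreover,
\begin{gather}
\|\nabla^2u\|_r+\|\nabla\sigma\|_r\le C\|h\|_r\qquad(r=2,q),\label{reg}\\
r_\psi\|\sigma\|_1\le C_\psi+C\|h\|_2\|\nabla u\|_2,\label{sigmamean}
\end{gather}
where $C$ depends only on $\mu,\zeta$, and $q$.
\end{prop}
\begin{proof}
\emph{Step 1: construction of $\sigma$.} Write $E=E(u)$. Taking $v-u$ constant in \eqref{statVI} shows that $h$ has zero mean. The field $\Sigma:=-2E(\Delta^{-1}h)$ satisfies $-\dv\Sigma=h$ and $\|\nabla\Sigma\|_r\le C\|h\|_r$ for $r=2,q$. Put
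\[
\sigma_0:=\Sigma-\kappa E-\zeta\mathcal SE\in L^2_0,\qquad \mathcal J(X):=\int_\Omega\psi(X)\,dx-(\sigma_0,X)\quad\big(X\in L^2(\Omega;\So)\big).
\]
By \eqref{AS}, inequality \eqref{statVI} says that $\mathcal J(E(v))\ge\mathcal J(E)$ for all $v\in V$. By Lemma \ref{lem:E}(i), $E$ therefore minimizes $\mathcal J$ on all of $L^2_0$.

To remove the constraint on the mean, consider the convex function
\[
j(Y):=\inf\Big\{\mathcal J(X)\ \Big|\ \int_\Omega X\,dx=Y\Big\}\qquad(Y\in\So).
\]
The value $j(0)=\mathcal J(E)$ is finite, and the constant field $X=Y$ gives $j(Y)\le C_\psi$ for $|Y|\le r_\psi$. Hence $j$ never takes the value $-\infty$ and has a subgradient $Y_0\in\So$ at $0$. For $\sigma:=\sigma_0+Y_0$ this means
\begin{equation}\label{intsub}
\int_\Omega\big[\psi(X)-\psi(E)-\sigma:(X-E)\big]\,dx\ge0\qquad\forall X\in L^2(\Omega;\So).
\end{equation}
Choose $X=(I+\partial\psi)^{-1}(E+\sigma)$ pointwise; it belongs to $L^2$ because the resolvent is Lipschitz. Since $E+\sigma-X\in\partial\psi(X)$, the integrand in \eqref{intsub} is at most $-|X-E|^2$. Thus $X=E$, that is, $\sigma\in\partial\psi(E)$ a.e. By construction,
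\begin{equation}\label{integrated}
\sigma+\kappa E=\Sigma-\zeta\mathcal SE+Y_0 ,
\end{equation}
and the divergence of this identity is $Au-\dv\sigma=h$.

\emph{Step 2: differences.} For $z\in\mathbb R^2$ let $\delta_zX:=X(\cdot+z)-X$. The monotonicity of $\partial\psi$ gives $\delta_z\sigma:\delta_zE\ge0$ a.e. Hence \eqref{integrated} implies the pointwise inequality
\begin{equation}\label{pointwise}
|\delta_z\sigma|^2+\kappa^2|\delta_zE|^2\le|\delta_z\Sigma-\zeta\mathcal S\delta_zE|^2 .
\end{equation}
Let $r\in\{2,q\}$ and suppose $E\in L^r$. Taking $L^r$-norms, we find
\[
\big(\kappa-|\zeta|C_S^{2-4/r}\big)\|\delta_zE\|_r\le\|\delta_z\Sigma\|_r\le C|z|\,\|h\|_r .
\]
By \eqref{qstar}, $\|\nabla E\|_r\le C\|h\|_r$, and then \eqref{pointwise} gives $\|\nabla\sigma\|_r\le C\|h\|_r$. We use this first with $r=2$. It follows that $E\in H^1\subset L^q$, so we may use it again with $r=q$. Since $\Delta u=2\dv E$, the Calder\'on--Zygmund inequality completes the proof of \eqref{reg}.

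\emph{Step 3: the size of $\sigma$.} For $|X|\le r_\psi$ we have $\sigma:X\le\psi(X)-\psi(E)+\sigma:E$. Therefore $r_\psi|\sigma|\le C_\psi+\sigma:E$ a.e. As $E$ has zero mean, $(\sigma,E)\le C\|\nabla\sigma\|_2\|\nabla u\|_2$, and \eqref{sigmamean} follows.
\end{proof}

The following lemma deals with vacuum.

\begin{lem}\label{lem:weight}
Let $0\le\rho\le\rho^*$ and $\int_\Omega\rho\,dx=M>0$. With constants depending only on $\rho^*$ and $M$, every $v\in V$ satisfies
\begin{gather}
\|v\|_V\le C\big(\|\nabla v\|_2+\|\rho v\|_1\big)\le C'\big(\|\nabla v\|_2+\|\sqrt\rho\,v\|_2\big),\label{poinc}\\
\|\rho v\|_4\le C\|\sqrt\rho\,v\|_2^{1/3}\|v\|_V^{2/3}.\label{L4}
\end{gather}
Furthermore, for $\tau>0$, $2\le q<q_*$, and $h_0\in L^q(\Omega)^2$, there is a unique $u\in D(\varphi)$ that solves \eqref{statVI} with $h=h_0-\rho u/\tau$. It belongs to $W^{2,q}$.
\end{lem}
\begin{proof}
The mean $\langle v\rangle$ of $v$ satisfies $M\langle v\rangle=\int_\Omega\rho v\,dx-\int_\Omega\rho(v-\langle v\rangle)\,dx$. Together with Poincar\'e's inequality, this gives \eqref{poinc}. Estimate \eqref{L4} follows from $\|\rho v\|_4\le\|\rho v\|_2^{1/3}\|\rho v\|_8^{2/3}$ and $V\subset L^8$.

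By \eqref{coer} and \eqref{poinc}, the proper lower-semicontinuous functional
\[
v\mapsto\frac1{2\tau}\|\sqrt\rho\,v\|_2^2+\frac12a(v,v)+\varphi(v)-(h_0,v)
\]
is strongly convex on $V$. Its unique minimizer is characterized by the stated inequality. Since $h\in L^q$, Proposition \ref{prop:reg} applies.
\end{proof}

\section{Semi-implicit scheme and uniform estimates}\label{s5}
From now on the assumptions of Theorem \ref{thm1} are in force. Let $\tau>0$, $t_n:=n\tau$, and $(\rho^0,u^0):=(\rho_0,u_0)$. We abbreviate
\[
w^n:=\frac{u^n-u^{n-1}}\tau,\qquad p^n:=P(\rho^n),\qquad f^n:=f(t_n),\qquad b^1:=0,\qquad b^n:=u^{n-1}\cdot\nabla u^{n-1}\quad(n\ge2).
\]
Convection is omitted in the first step because $u_0\cdot\nabla u_0$ need not belong to $L^q$. As long as $t_n\le T$, we determine $u^n\in D(\varphi)$ by
\begin{equation}\label{scheme}
\begin{gathered}
a(u^n,v-u^n)+\varphi(v)-\varphi(u^n)\ge(h^n,v-u^n)\qquad\forall v\in V,\\
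h^n:=\rho^{n-1}(f^n-b^n-w^n)-\nabla p^{n-1}.
\end{gathered}
\end{equation}
We then transport the density by $u^n$:
\begin{equation}\label{schemerho}
\partial_t\rho_\tau+\dv(\rho_\tau u^n)=0\quad\text{on }(t_{n-1},t_n),\qquad\rho_\tau(t_{n-1})=\rho^{n-1},\qquad\rho^n:=\rho_\tau(t_n).
\end{equation}
By Lemmas \ref{lem:weight} and \ref{lem:transport} and induction, every step is uniquely solvable, with $u^n\in W^{2,q}$, $0\le\rho^n\in W^{1,q}$, and $\int_\Omega\rho^n\,dx=\int_\Omega\rho_0\,dx$. Let $\sigma^n$ be a stress associated with \eqref{scheme} by Proposition \ref{prop:reg}, and set
\[
y_n:=\|\sqrt{\rho^{n-1}}\,w^n\|_2^2,\qquad U_m:=\max_{0\le n\le m}\|u^n\|_V^2+\tau\sum_{n=1}^m\big(y_n+\|\nabla^2u^n\|_2^2\big).
\]
For a constant $K\ge\Lambda$ to be chosen, we shall prove by induction on $m$ that
\begin{equation}\tag{$\star_m$}
\sup_{0\le t\le t_m}\|\rho_\tau(t)\|_{W^{1,q}}\le2\|\rho_0\|_{W^{1,q}},\qquad U_m\le K .
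\end{equation}
Throughout this section $t_m\le\min\{T,1\}$. Constants $C,C_1,C_2$ may depend on $\mu,\zeta,q,P,T,f,\rho_0$, and $\Lambda$, but not on $\tau$, $m$, or $\psi$. Until $K$ is fixed, dependence on $K$ is indicated by writing $C_K$.

\begin{lem}\label{lem:lag}
If $(\star_{m-1})$ holds, then for $s,t\in[0,t_{m-1}]$ we have
\begin{gather}
\|\rho_\tau(t)\|_\infty+\|P(\rho_\tau(t))\|_{W^{1,q}}\le C,\label{rho1}\\
\|\rho_\tau(t)-\rho_\tau(s)\|_2+\|P(\rho_\tau(t))-P(\rho_\tau(s))\|_2\le C_K|t-s|,\label{rho2}\\
\tau\sum_{n=1}^m\|b^n\|_2^2\le C_Kt_m^{1/2},\qquad\tau\sum_{n=1}^m\|b^n\|_q^2\le C_K .\label{b}
\end{gather}
\end{lem}
\begin{proof}
The embedding $W^{1,q}\subset L^\infty$ and (H3) give \eqref{rho1}. On $(t_{n-1},t_n)$ with $n\le m-1$,
\[
\|\partial_t\rho_\tau\|_2\le\|u^n\|_{2q/(q-2)}\|\nabla\rho_\tau\|_q+\|\rho_\tau\|_\infty\|\dv u^n\|_2\le C_K,
\]
which gives \eqref{rho2}. For $2\le n\le m$, the Ladyzhenskaya and Sobolev inequalities yield
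\[
\|b^n\|_2^2\le\|u^{n-1}\|_4^2\|\nabla u^{n-1}\|_4^2\le C_K\|\nabla^2u^{n-1}\|_2,\qquad
\|b^n\|_q\le\|u^{n-1}\|_{2q}\|\nabla u^{n-1}\|_{2q}\le C_K\|\nabla^2u^{n-1}\|_2 .
\]
Now \eqref{b} follows from $U_{m-1}\le K$ and the Cauchy--Schwarz inequality.
\end{proof}

By \eqref{rho1} and conservation of mass, \eqref{poinc} and \eqref{L4} hold for $\rho^0,\dots,\rho^{m-1}$ with constants independent of $K$.

\begin{prop}\label{prop:first}
If $(\star_{m-1})$ holds, then $U_m\le C_1+C_Kt_m^{1/2}$, where $C_1$ is independent of $K$.
\end{prop}
\begin{proof}
Let $\Phi(v):=\frac12a(v,v)+\varphi(v)$. We take $v=u^{n-1}$ in \eqref{scheme} and use $a(u^n,u^n-u^{n-1})\ge\frac12a(u^n,u^n)-\frac12a(u^{n-1},u^{n-1})$. After Young's inequality we get
\begin{equation}\label{step1}
\frac\tau2y_n+\Phi(u^n)-\Phi(u^{n-1})\le C\tau\big(1+\|b^n\|_2^2\big)+\big(p^{n-1},\dv(u^n-u^{n-1})\big).
\end{equation}
Because of vacuum, the last term cannot be absorbed by $y_n$, so we sum it by parts. For $1\le l\le m$, \eqref{rho1} and \eqref{rho2} give
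\begin{align*}
\sum_{n=1}^l\big(p^{n-1},\dv(u^n-u^{n-1})\big)&=(p^{l-1},\dv u^l)-(p^0,\dv u^0)-\sum_{n=1}^{l-1}(p^n-p^{n-1},\dv u^n)\\
&\le\frac\alpha4\|\nabla u^l\|_2^2+C+C_Kt_m .
\end{align*}
Since $\Phi(u^l)\ge\frac\alpha2\|\nabla u^l\|_2^2$ and $\Phi(u^0)\le C$, summation of \eqref{step1} and \eqref{b} yield
\begin{equation}\label{step2}
\tau\sum_{n=1}^ly_n+\|\nabla u^l\|_2^2\le C+C_Kt_m^{1/2}.
\end{equation}

To control the mean of $u^l$, we use the identity
\[
\rho^{l-1}u^l-\rho_0u_0=\tau\sum_{n=1}^l\rho^{n-1}w^n+\sum_{n=1}^{l-1}(\rho^n-\rho^{n-1})u^n,
\]
which implies
\begin{equation}\label{momentum}
\|\rho^{l-1}u^l-\rho_0u_0\|_1\le Ct_l^{1/2}\Big(\tau\sum_{n=1}^ly_n\Big)^{1/2}+C_Kt_l .
\end{equation}
From \eqref{poinc}, \eqref{step2}, and \eqref{momentum} we obtain $\|u^l\|_V^2\le C+C_Kt_m^{1/2}$. Finally, \eqref{reg} with $r=2$ gives
\begin{equation}\label{h2}
\|\nabla^2u^n\|_2^2\le C\|h^n\|_2^2\le C\big(y_n+\|b^n\|_2^2+1\big).
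\end{equation}
Summing this and using \eqref{b} and \eqref{step2} completes the proof.
\end{proof}

We now fix $K:=\max\{C_1+1,\Lambda\}$, and choose $T_1\in(0,\min\{T,1\}]$ so that $C_KT_1^{1/2}\le1$ in Proposition \ref{prop:first}. Then $(\star_{m-1})$ and $t_m\le T_1$ imply $U_m\le K$. We no longer record dependence on $K$.

It remains to recover the bound for the density. For this we need $h^n$ in $L^q$, and hence a better estimate of $w^n$.

\begin{prop}\label{prop:second}
There is $\tau_0>0$ such that, if $\tau\le\tau_0$, $t_m\le T_1$, and $(\star_{m-1})$ holds, then
\begin{equation}\label{second}
\tau\sum_{n=1}^mt_n\|w^n\|_V^2\le C .
\end{equation}
\end{prop}
\begin{proof}
For $n\le\min\{2,m\}$, the bound $U_m\le K$ gives
\begin{equation}\label{start}
t_ny_n\le2K,\qquad\tau t_n\|w^n\|_V^2=n\|u^n-u^{n-1}\|_V^2\le8K .
\end{equation}
Let $3\le n\le m$. We test step $n$ of \eqref{scheme} with $u^{n-1}$ and step $n-1$ with $u^n$. In the sum the terms containing $\varphi$ cancel, leaving $\tau a(w^n,w^n)\le(h^n-h^{n-1},w^n)$. Young's inequality shows that
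\[
(\rho^{n-1}w^n-\rho^{n-2}w^{n-1},w^n)\ge\frac{y_n-y_{n-1}}2+\frac12\int_\Omega(\rho^{n-1}-\rho^{n-2})|w^n|^2\,dx .
\]
Therefore
\begin{equation}\label{diff}
\frac{y_n-y_{n-1}}2+\tau a(w^n,w^n)\le I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&:=-\frac12\int_\Omega(\rho^{n-1}-\rho^{n-2})|w^n|^2\,dx,\\
I_2&:=(p^{n-1}-p^{n-2},\dv w^n)+\big((\rho^{n-1}-\rho^{n-2})(f^{n-1}-b^{n-1}),w^n\big),\\
I_3&:=(f^n-f^{n-1},\rho^{n-1}w^n),\qquad I_4:=-(b^n-b^{n-1},\rho^{n-1}w^n).
\end{align*}

By \eqref{schemerho} and integration by parts,
\[
I_1=-\int_{t_{n-2}}^{t_{n-1}}\big(u^{n-1}\cdot\nabla w^n,\rho_\tau(s)w^n\big)\,ds .
\]
Interpolation between \eqref{rho1} and \eqref{rho2} gives $\|\rho_\tau(s)-\rho^{n-1}\|_6\le C\tau^{1/3}$ on this interval. Using $\|u^{n-1}\|_4\le C$ and $V\subset L^{12}$, we obtain
\[
|I_1|\le C\tau\|w^n\|_V\big(\|\rho^{n-1}w^n\|_4+\tau^{1/3}\|w^n\|_V\big).
\]
From \eqref{rho2} and $V\subset L^{2q/(q-2)}$, and from Young's inequality, we get respectively
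\[
|I_2|\le C\tau\big(1+\|b^{n-1}\|_q\big)\|w^n\|_V,\qquad|I_3|\le C\tau y_n+\int_{t_{n-1}}^{t_n}\|\partial_tf\|_2^2\,dt .
\]
The difference $b^n-b^{n-1}=\tau(w^{n-1}\cdot\nabla u^{n-1}+u^{n-2}\cdot\nabla w^{n-1})$ is bounded in $L^{4/3}$ by $C\tau\|w^{n-1}\|_V$. Hence
\[
|I_4|\le C\tau\|w^{n-1}\|_V\|\rho^{n-1}w^n\|_4 .
\]

By \eqref{L4}, $\|\rho^{n-1}w^n\|_4\le\epsilon\|w^n\|_V+C_\epsilon y_n^{1/2}$ for every $\epsilon>0$. By \eqref{poinc}, there is a constant $c>0$ with $2c\|w^n\|_V^2\le a(w^n,w^n)+y_n$. We insert these bounds in \eqref{diff} and choose $\epsilon$ and $\tau_0$ small. Young's inequality then gives
\[
y_n-y_{n-1}+3c\tau\|w^n\|_V^2\le c\tau\|w^{n-1}\|_V^2+Ce_n,\qquad
e_n:=\tau\big(1+y_n+\|b^{n-1}\|_q^2\big)+\int_{t_{n-1}}^{t_n}\|\partial_tf\|_2^2\,dt .
\]
Here $\sum_{n=3}^me_n\le C$ by \eqref{b} and $U_m\le K$. Multiply by $t_n$, and note that $t_n\le2t_{n-1}$ and $t_n(y_n-y_{n-1})=t_ny_n-t_{n-1}y_{n-1}-\tau y_{n-1}$. Summation gives
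\[
t_my_m+c\tau\sum_{n=3}^mt_n\|w^n\|_V^2\le t_2y_2+2c\tau t_2\|w^2\|_V^2+\tau\sum_{n=2}^{m-1}y_n+C .
\]
The right-hand side is bounded by \eqref{start} and $U_m\le K$.
\end{proof}

We can now close the induction.

\begin{thm}\label{thm:discrete}
There is $T_*\in(0,T_1]$, independent of $\tau$, such that $(\star_m)$ and \eqref{second} hold whenever $\tau\le\tau_0$ and $t_m\le T_*$. In addition,
\begin{equation}\label{hbounds}
\tau\sum_{n=1}^m\big(\|h^n\|_2^2+t_n\|h^n\|_q^2\big)\le C,\qquad\tau\sum_{n=1}^m\|h^n\|_q\le Ct_m^{1/6}.
\end{equation}
\end{thm}
\begin{proof}
Property $(\star_0)$ is clear. Assume $(\star_{m-1})$ and $t_m\le T_1$. Then $U_m\le K$ and \eqref{second} hold. Since $q\le4$, \eqref{L4} and \eqref{rho1} give
\[
\|h^n\|_q\le C\big(y_n^{1/6}\|w^n\|_V^{2/3}+\|b^n\|_q+1\big).
\]
Together with $y_n\le C\|w^n\|_V^2$, \eqref{b}, and \eqref{h2}, this proves the first bound in \eqref{hbounds}. The second follows from \eqref{b} and H\"older's inequality with exponents $6,3,2$:
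\[
\tau\sum_{n=1}^my_n^{1/6}\|w^n\|_V^{2/3}\le\Big(\tau\sum_{n=1}^my_n\Big)^{1/6}\Big(\tau\sum_{n=1}^mt_n\|w^n\|_V^2\Big)^{1/3}\Big(\tau\sum_{n=1}^mt_n^{-2/3}\Big)^{1/2}\le Ct_m^{1/6}.
\]
Now Lemma \ref{lem:transport} and \eqref{reg} with $r=q$ show that, for $t\le t_m$,
\[
\|\rho_\tau(t)\|_{W^{1,q}}\le\|\rho_0\|_{W^{1,q}}\exp\Big(C\tau\sum_{n=1}^m\|\nabla^2u^n\|_q\Big)\le\|\rho_0\|_{W^{1,q}}\exp\big(C_2t_m^{1/6}\big).
\]
Thus $(\star_m)$ holds if $t_m\le T_*:=\min\{T_1,(C_2^{-1}\log2)^6\}$.
\end{proof}

\section{The limit $\tau\to0$ and proof of Theorem \ref{thm1}}\label{s6}
Let $\tau=T_*/N\le\tau_0$ with $N\in\mathbb N$, and let $Q:=\Omega\times(0,T_*)$. For $t\in(t_{n-1},t_n]$ we define
\[
(u_\tau,\sigma_\tau,b_\tau,f_\tau)(t):=(u^n,\sigma^n,b^n,f^n),\qquad(\bar\rho_\tau,\bar u_\tau)(t):=(\rho^{n-1},u^{n-1}),\qquad\hat u_\tau(t):=u^{n-1}+(t-t_{n-1})w^n .
\]
In this notation the scheme reads, a.e.\ in $Q$,
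\begin{equation}\label{approx}
\begin{gathered}
\partial_t\rho_\tau+\dv(\rho_\tau u_\tau)=0,\qquad\sigma_\tau\in\partial\psi(E(u_\tau)),\\
\bar\rho_\tau(\partial_t\hat u_\tau+b_\tau)+Au_\tau-\dv\sigma_\tau+\nabla P(\bar\rho_\tau)=\bar\rho_\tau f_\tau .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:limit}
There is a triple $(\rho,u,\sigma)$ in the class \eqref{class} on $(0,T_*)$ such that, along a subsequence:
\begin{enumerate}[label=(\roman*)]
\item $\rho_\tau$ and $\bar\rho_\tau$ converge to $\rho$ uniformly;
\item $u_\tau$, $\bar u_\tau$, and $\hat u_\tau$ converge to $u$ strongly in $L^2(0,T_*;V)$;
\item $\partial_t\hat u_\tau\rightharpoonup\partial_tu$ in $L^2(\delta,T_*;V)$ for every $\delta\in(0,T_*)$, and $\sigma_\tau\rightharpoonup\sigma$ in $L^2(0,T_*;H^1)$.
\end{enumerate}
\end{lem}
\begin{proof}
By $(\star_N)$ and the proof of \eqref{rho2}, $\rho_\tau$ is bounded in $L^\infty(0,T_*;W^{1,q})\cap W^{1,\infty}(0,T_*;L^2)$. It is therefore relatively compact in $C(\overline Q)$ by \cite[Corollary 4]{Sim}. By equicontinuity, $\bar\rho_\tau-\rho_\tau\to0$ uniformly. This gives (i).

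Fix $\delta>0$ and let $\tau<\delta$. By Theorem \ref{thm:discrete}, $\hat u_\tau$ is bounded in $H^1(\delta,T_*;V)\cap L^2(\delta,T_*;H^2)$. It is thus relatively compact in $L^2(\delta,T_*;V)$, again by \cite{Sim}. In this space $u_\tau-\hat u_\tau$ and $\bar u_\tau-\hat u_\tau$ are of size $O(\tau\delta^{-1/2})$. All three functions are bounded in $L^\infty(0,T_*;V)$, so a diagonal argument gives (ii) and the first part of (iii). The second part follows from \eqref{reg}, \eqref{sigmamean}, and \eqref{hbounds}.

By \eqref{reg} and \eqref{hbounds}, $u_\tau$ and $\sigma_\tau$ also converge weakly in $L^2(\delta,T_*;W^{2,q})$ and $L^2(\delta,T_*;W^{1,q})$, respectively. Moreover, $\sqrt{\bar\rho_\tau}\,\partial_t\hat u_\tau\rightharpoonup\sqrt\rho\,\partial_tu$ in $L^2(\delta,T_*;L^2)$. By weak lower semicontinuity and Theorem \ref{thm:discrete}, each norm in \eqref{class}, taken over $(\delta,T_*)$, is bounded independently of $\delta$. It remains to let $\delta\downarrow0$.
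\end{proof}

We pass to the limit in \eqref{approx}. By (ii), $b_\tau\to u\cdot\nabla u$ in $L^1(\Omega\times(\delta,T_*))$, and clearly $f_\tau\to f$ in $L^2(Q)$. Hence \eqref{mass} and \eqref{mom} hold in the sense of distributions, and a.e.\ by \eqref{class}. The pointwise realization of $\partial\psi$ in $L^2(Q;\So)$ is maximal monotone, so its graph is strongly-weakly closed \cite[Chapter II]{Bre}. Since $E(u_\tau)\to E(u)$ strongly and $\sigma_\tau\rightharpoonup\sigma$ weakly, we obtain \eqref{law}.

Next we check \eqref{ic}. By (i), $\rho(0)=\rho_0$. By \eqref{momentum}, $\|\bar\rho_\tau(t)u_\tau(t)-\rho_0u_0\|_1\le C(t+\tau)^{1/2}$. In the limit we get $\|\rho(t)u(t)-\rho_0u_0\|_1\le Ct^{1/2}$ for a.e.\ $t$, and by continuity for all $t>0$. As $\|\rho(t)-\rho_0\|_2\le Ct$, it follows that $\|\rho_0(u(t)-u_0)\|_1\le Ct^{1/2}$. Therefore
\[
\int_\Omega\rho_0|u(t)-u_0|^2\,dx\le\Big(\int_\Omega\rho_0|u(t)-u_0|\,dx\Big)^{1/2}\Big(\int_\Omega\rho_0|u(t)-u_0|^3\,dx\Big)^{1/2}\le Ct^{1/4}.
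\]
This proves existence. The constants $r_\psi$ and $C_\psi$ entered only the bound for $\sigma$, so $T_*$ and the bounds for $\rho$ and $u$ have the asserted dependence.

For uniqueness, let $(\rho,u,\sigma)$ and $(\rho',u',\sigma')$ be strong solutions with the same data on some interval $(0,T')$. Put $\varrho:=\rho-\rho'$, $w:=u-u'$, and $G:=f-\partial_tu'-u'\cdot\nabla u'$. Then
\begin{gather*}
\partial_t\varrho+\dv(\varrho u')=-\dv(\rho w),\\
\rho(\partial_tw+u\cdot\nabla w)+Aw-\dv(\sigma-\sigma')=-\nabla\big(P(\rho)-P(\rho')\big)-\rho\,w\cdot\nabla u'+\varrho\,G .
\end{gather*}
By \eqref{class}, the functions $\|\nabla u'\|_\infty$ and $t\|G\|_q^2$ are integrable on $(0,T')$. Multiplying the first equation by $\varrho$, we get
\[
\frac d{dt}\|\varrho\|_2^2\le\|\dv u'\|_\infty\|\varrho\|_2^2+C\|w\|_V\|\varrho\|_2 .
\]
Since $\varrho(0)=0$, Gronwall's inequality gives
\begin{equation}\label{rhodiff}
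\|\varrho(t)\|_2^2\le C\Big(\int_0^t\|w\|_V\,ds\Big)^2\le Ct\int_0^t\|w\|_V^2\,ds .
\end{equation}
We multiply the second equation by $w$ and use \eqref{mass}. This yields
\begin{equation}\label{wdiff}
\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+a(w,w)+(\sigma-\sigma',E(w))\le\|\nabla u'\|_\infty\|\sqrt\rho\,w\|_2^2+C\big(1+\|G\|_q\big)\|\varrho\|_2\|w\|_V .
\end{equation}
The third term on the left is non-negative by monotonicity. Let $Z(t):=\|\sqrt\rho\,w(t)\|_2^2+c\int_0^t\|w\|_V^2\,ds$ with $c>0$ small. By \eqref{poinc}, Young's inequality, and \eqref{rhodiff},
\[
\frac{dZ}{dt}\le C\big(1+\|\nabla u'\|_\infty+t\|G\|_q^2\big)Z .
\]
The coefficient is integrable, and $Z(t)\to0$ as $t\downarrow0$ by \eqref{ic} and the continuity of $\rho$. Hence $w=0$, and $\varrho=0$ by \eqref{rhodiff}. Then $\dv(\sigma-\sigma')=0$, so $\sigma-\sigma'$ is independent of $x$ by Lemma \ref{lem:E}(i). Theorem \ref{thm1} is proved.

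\begin{rem}
The same computation justifies the usual regularization of the Bingham law. Let $\psi(X)=g|X|$ and $\psi_\delta(X)=g(\sqrt{|X|^2+\delta^2}-\delta)$, so that $0\le\psi-\psi_\delta\le g\delta$. By Theorem \ref{thm1}, the solutions $(\rho_\delta,u_\delta,\sigma_\delta)$ with the same data exist on a common interval $(0,T_*)$ and obey uniform bounds. The two subgradient inequalities give $(\sigma-\sigma_\delta,E(u-u_\delta))\ge-g\delta$. Using this in \eqref{wdiff}, we obtain
\[
\|\rho-\rho_\delta\|_{L^\infty(0,T_*;L^2)}+\|u-u_\delta\|_{L^2(0,T_*;V)}\le C\delta^{1/2}.
\]
\end{rem}

\begin{rem}\label{rem:scope}
Proposition \ref{prop:reg} rests on the fact that the argument of $\psi$ has as many components as the velocity. If $d=3$, or if $\psi$ depends on the full symmetric gradient, there are non-constant divergence-free stresses. The constant $Y_0$ in \eqref{integrated} is then replaced by an unknown field, and \eqref{pointwise} is lost. We do not know whether Theorem \ref{thm1} holds in these cases.
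\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{s7}
We adapt the energy argument for the finite stopping time of incompressible Bingham flows (cf.\ \cite{Glo}), and show that the fluid becomes rigid before the local solution expires. Let $(\rho,u,\sigma)$ be the solution on $(0,T_*)$ given by Theorem \ref{thm1} with $T=1$. The time $T_*$ and all constants below are uniform among the $u_0$ satisfying \eqref{Lambda}.

First we show that \eqref{subyield} persists for a short time. The operator $\mathcal Tp:=2E(\Delta^{-1}\nabla p)$ is bounded in $L^2$ and in $W^{1,q}$, and $\dv\mathcal Tp=\nabla p$. By Lemma \ref{lem:E}(i), $\sigma_*-\mathcal TP(\rho_0)$ is constant, so $\sigma_*\in W^{1,q}$. The field
\[
\Sigma(t):=\sigma_*+\mathcal T\big(P(\rho(t))-P(\rho_0)\big)
\]
satisfies $\dv\Sigma(t)=\nabla P(\rho(t))$. Moreover, $\Sigma(t)-\sigma_*$ is bounded in $W^{1,q}$ and is $O(t)$ in $L^2$. The Gagliardo--Nirenberg inequality gives $\|\Sigma(t)-\sigma_*\|_\infty\le Ct^{(q-2)/(2q-2)}$. Hence there are $\eta>0$ and $T_2\in(0,T_*]$ such that
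\begin{equation}\label{persist}
\|\Sigma(t)\|_\infty\le g-\eta\qquad(0\le t\le T_2).
\end{equation}

Let $\mathcal K(t):=\frac12\int_\Omega\rho|u-u_\infty|^2\,dx$. This function is locally absolutely continuous on $(0,T_2]$ and tends to $\mathcal K_0$ as $t\downarrow0$. Multiplying \eqref{mom} by $u-u_\infty$, we find
\[
\frac{d\mathcal K}{dt}+a(u,u)+(\sigma,E(u))=(\Sigma,E(u)).
\]
Since $\sigma:E(u)\ge\psi(E(u))\ge g|E(u)|$, it follows from \eqref{persist} that
\begin{equation}\label{decay}
\frac{d\mathcal K}{dt}+\mathcal D\le0\quad\text{a.e.\ on }(0,T_2),\qquad\mathcal D:=\alpha\|\nabla u\|_2^2+\eta\|E(u)\|_1 .
\end{equation}
Mass and momentum are conserved, so $u_\infty$ minimizes $\xi\mapsto\int_\Omega\rho|u-\xi|^2\,dx$ over $\xi\in\mathbb R^2$. We combine this with Sobolev's inequality and the Calder\'on--Zygmund inequality for $\Delta u=2\dv E(u)$:
\[
\mathcal K\le C\|u-\langle u\rangle\|_2^2\le C\|\nabla u\|_{4/3}^2\le C\|E(u)\|_{4/3}^2\le C\|E(u)\|_1\|E(u)\|_2\le C\mathcal D^{3/2}.
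\]
Thus $d\mathcal K/dt\le-c\,\mathcal K^{2/3}$ for some $c>0$. Put $t_0:=3c^{-1}\mathcal K_0^{1/3}$, and choose $\epsilon_0$ so small that $t_0\le T_2/2$. Then $\mathcal K=0$ on $(t_0,T_2]$. By \eqref{decay}, $\nabla u=0$ there, and hence $u=u_\infty$. By \eqref{mass}, $\rho$ is translated with velocity $u_\infty$ on this interval.

For $t>T_2$ we define
\[
u(x,t):=u_\infty,\qquad\rho(x,t):=\rho\big(x-(t-T_2)u_\infty,T_2\big),\qquad\sigma(x,t):=\Sigma\big(x-(t-T_2)u_\infty,T_2\big).
\]
Equations \eqref{mass} and \eqref{mom} hold, because $\dv\sigma=\nabla P(\rho)$. By \eqref{persist}, $\sigma:X\le g|X|\le\psi(X)$ for all $X\in\So$, so $\sigma\in\partial\psi(0)$ and \eqref{law} holds as well. The extended $\rho$ and $u$ are continuous across $t=T_2$. We have thus obtained a strong solution on every bounded interval, and it is unique by Theorem \ref{thm1}. Theorem \ref{thm2} is proved.

\appendix
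\section{The continuity equation with a stationary velocity}
The following standard fact (cf.\ \cite{CCK}) was used in Section \ref{s5}. We take $\|\rho\|_{W^{1,q}}:=\|\rho\|_q+\|\nabla\rho\|_q$.

\begin{lem}\label{lem:transport}
Let $2<q<\infty$, $v\in W^{2,q}(\Omega)^2$, and $0\le\rho_0\in W^{1,q}(\Omega)$. For each $T>0$, the problem $\partial_t\rho+\dv(\rho v)=0$, $\rho(0)=\rho_0$ has a unique solution in $L^\infty(0,T;W^{1,q})\cap W^{1,\infty}(0,T;L^q)$. It is non-negative, its integral is conserved, and
\[
\|\rho(t)\|_{W^{1,q}}\le\|\rho_0\|_{W^{1,q}}\exp\big(Ct\|\nabla^2v\|_q\big)\qquad(0\le t\le T),
\]
where $C$ depends only on $q$.
\end{lem}
\begin{proof}
For smooth $v$ and $\rho_0$, the method of characteristics gives a smooth non-negative solution with constant integral. Multiplying the equation by $\rho^{q-1}$ gives $\frac d{dt}\|\rho\|_q\le\|\dv v\|_\infty\|\rho\|_q$. Multiplying its gradient by $|\nabla\rho|^{q-2}\nabla\rho$ gives \eqref{intro} with $v$ in place of $u$. Since $\|\nabla v\|_\infty\le C\|\nabla^2v\|_q$ and $\|\rho\|_\infty\le C\|\rho\|_{W^{1,q}}$, the estimate follows from Gronwall's inequality.

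In general, we mollify $v$ and $\rho_0$. The corresponding solutions are bounded in the stated class, so a subsequence converges uniformly to a solution with the same properties. The difference $\varrho$ of two solutions satisfies $\frac d{dt}\|\varrho\|_2^2\le\|\dv v\|_\infty\|\varrho\|_2^2$ and therefore vanishes.
\end{proof}

\end{document}
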